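# A Closed Formula for the Reduction of General One-loop Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The auxiliary-vector method reduces one-loop integrals of any tensor rank and any propagator powers, but it is recursive and assumes generic kinematics. We give the coefficient of every master integral as one finite sum, for any number of propagators, any rank and any powers. Each term is a product of Taylor coefficients at a single critical point of the Feynman polynomial. The formula holds for arbitrary external momenta when the masses are generic, and under an explicit condition when they are not. It also determines the orders of the poles in the Cayley determinants. For completely arbitrary kinematics, we find all integration-by-parts relations among the scalar integrals, and hence a minimal basis.

## 1 Introduction

A one-loop calculation usually begins with a reduction to scalar integrals, by the Passarino–Veltman method [1] or by integration by parts (IBP) [2]. Feng, Li, Wang and Zhang [3] showed that an auxiliary vector $R$ suffices to do this for all tensor ranks and propagator powers. Their result is a recursion in the rank, the powers and the number of propagators.

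Much later work has aimed at solving this recursion. For unit powers, generating functions of the tensor coefficients were found in [4, 5]. For general powers, Hu, Feng, Shen and Zhang [6] obtained closed forms when at most one propagator is removed. Li, Song and Zhang [7] reached all lower sectors through iterated integrals, summed over the successive removals of propagators. Hu, Li and Li [8] wrote the problem as a triangular system of cuts, to be solved sector by sector. A multi-loop algorithm based on generating functions is given in [9].

Two problems remain. First, to our knowledge there is no formula for a general coefficient that avoids iterating through the intermediate sectors. Second, vanishing Gram or Cayley determinants change the basis. Reduction algorithms for that case exist [10–12], but they do not decide whether the remaining integrals are independent. The obstacle is the "magic" relations between different sectors [13]. Crisanti, Frellesvig, Pokraka and Smith [14] argue, under certain assumptions, that these accompany critical varieties of positive dimension.

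We address both problems. Theorem 1 gives the coefficient of the scalar integral in a sector $S$ as a finite sum over the sectors $T\supseteq S$, each visited once. Theorem 2 shows, with no condition on the kinematics, that all IBP relations between the remaining scalar integrals come from critical *lines*, and writes them down.

Our idea is to invert the matrix of cuts explicitly. Several ingredients are borrowed. The dimension-shift relation is from [15, 16], and the expansion of cuts at large $D$ is due to Baikov [17]. That dual integrals invert a period matrix is a principle of intersection theory [18–20], and dual forms with poles in the Feynman parameters appear in [13]. For the $D$-independent partial fractions of linearly dependent propagators, a sum over removal orders is evaluated in [21]. What we add is the explicit inverse for all sectors, its conversion into a finite formula, and the completeness proof.

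Section 2 contains the derivations. Section 3 compares the formula with the bubble and triangle results of [3], and section 4 concludes. The appendices treat the box and higher polygons.

## 2 Set up

Let $N=\{0,\dots,n\}$ and $D_i=(\ell-K_i)^2-M_i^2$. We study

$$
I^{(m)}_{\mathbf a}=\int\frac{d^D\ell}{i\pi^{D/2}}\frac{(2\ell\cdot R)^m}{\prod_{i\in N}D_i^{a_i}},\qquad a_i\ge1,\qquad \nu=\sum_{i\in N}(a_i-1). \tag{2.1}
$$

A *sector* is a nonempty set $S\subseteq N$, and $I_S$ is its scalar integral with unit powers. We write

$$\gamma_S=\tfrac12(D+1-|S|),\qquad (\gamma)_p=\Gamma(\gamma+p)/\Gamma(\gamma)\quad(p\in\mathbb Z).$$

The Feynman parameters of $S$ lie in the affine space $E_S=\{x\in\mathbb C^S:\sum x_i=1\}$, whose directions form $W_S=\{v\in\mathbb C^S:\sum v_i=0\}$. With $K(x)=\sum x_iK_i$, the Feynman polynomial is

$$
F(x)=K(x)^2+\sum_i x_i(M_i^2-K_i^2). \tag{2.2}
$$

Its quadratic part on $W_S$ is the Gram form $K(v)^2$. Let $G_S$ be the determinant of this form in the basis $e_i-e_{i_0}$, with $G_S=1$ for $|S|=1$, and let $W_S^0$ be its kernel.

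For $v\in W_S^0$ the derivative $\partial_vF$ is constant on $E_S$. If one of these constants is nonzero, $F$ has no critical point on $E_S$, and we put $r_S=\infty$. Otherwise $r_S$ is the unique critical value. When $G_S\neq0$, the product $G_Sr_S$ is the Cayley determinant. We call $S$

- *regular* if $G_S\ne0$ and $r_S\ne0$;
- *magic* if $\dim W_S^0=1$ and $r_S\neq0,\infty$.

Suppose $G_T\neq0$. Let $x_T\in E_T$ be the critical point, with components $x_{T,j}$, and let $\perp$ denote projection orthogonal to $K(W_T)$. For $j\notin T$ define

$$
c_T=K(x_T),\qquad d_{T,j}=D_j|_{\ell=c_T}+r_T,\qquad K_j^\perp=(K_j-c_T)^\perp .
$$

Let $e_j^\perp\in W_{T\cup j}$ be the vector with $j$-th component 1 and $K(e_j^\perp)=K_j^\perp$. In any larger sector we can write $x=x_T+\xi+\sum_{j\notin T}x_je_j^\perp$ with $\xi\in W_T$. Then (2.2) becomes

$$
F=r_T+K(\xi)^2-\sum_{j\notin T}d_{T,j}\,x_j+\Big(\sum_{j\notin T}x_jK_j^\perp\Big)^2 . \tag{2.3}
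$$

Keep a single $j$ and use $(K_j^\perp)^2=G_{T\cup j}/G_T$. For $G_{T\cup j}\ne0$ this gives

$$
G_T\,d_{T,j}=2G_{T\cup j}\,x_{T\cup j,j},\qquad r_T-r_{T\cup j}=\frac{G_{T\cup j}}{G_T}\,x_{T\cup j,j}^2 . \tag{2.4}
$$

The tadpole shows how these data will be used. For $K_0=0$ it equals $-\int_0^\infty dt\,t^{-D/2}e^{-tM_0^2}$, and inserting $(-1/t)^p$ multiplies it by $M_0^{2p}/(D/2)_p$. A squared propagator inserts $-t$ and gives the coefficient $(D-2)/(2M_0^2)$. The numerator $(2\ell\cdot R)^2$ inserts $-2R^2/t$ and gives $4R^2M_0^2/D$. We will find that every critical point acts like such a tadpole, with $M_0^2$ replaced by $r_T$ and $D/2$ by $\gamma_T$.

### 2.1 The framework

Let $z_i=tx_i$ be Schwinger parameters, with $t=\sum z_i$. For $f\in\mathcal P_S=\mathbb C(D)[z_i\,(i\in S),1/t]$, set

$$
[S;f]=\int_{z\geq0}d^Sz\;f\;t^{-D/2}e^{-tF}.
$$

For a polynomial $P(x)$, this means that $[S;Pt^{-\kappa}]$ is $\Gamma(|S|-\kappa-D/2)$ times the integral of $P\,(F-i0)^{D/2+\kappa-|S|}$ over the simplex. That integral converges for large $\operatorname{Re}D$ at any real kinematics and is then continued in $D$.

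In particular, $J_S^\kappa=[S;t^{-\kappa}]$ is $(-1)^{|S|}I_S$ in dimension $D+2\kappa$. The Gaussian integral over $\ell$ gives

$$
\sum_{m,\mathbf a}\frac{\tau^m}{m!}\,u^{\mathbf a-\mathbf 1}I^{(m)}_{\mathbf a}
=(-1)^{|N|}\Big[N;\ e^{-t\,u\cdot x+2\tau K(x)\cdot R-\tau^2R^2/t}\Big]. \tag{2.5}
$$

The IBP relations are

$$
[S;\nabla_jf]+[S\setminus j;f|_{z_j=0}]=0,\qquad
\nabla_j=\frac{\partial}{\partial z_j}-\frac{D}{2t}-\frac{\partial (tF)}{\partial z_j}, \tag{2.6}
$$

for $j\in S$, with $[\emptyset;f]=0$. In the variables $(t,x)$ they are equivalent to

$$
[S;\,t^{-1}\partial_vf-f\,\partial_vF]+\sum_{j\in S}v_j[S\setminus j;f]=0\qquad(v\in W_S), \tag{2.7}
$$

$$
[S;\,t\partial_tf+(|S|-D/2-tF)f]=0 . \tag{2.8}
$$

The integrals obey these relations, by Stokes' theorem at large $\operatorname{Re}D$ and by $\Gamma(y+1)=y\Gamma(y)$.

Let $\mathcal H$ be the $\mathbb C(D)$-vector space spanned by the symbols $[S;f]$, linear in $f$, modulo (2.6). Every momentum-space IBP identity holds in $\mathcal H$. Indeed, a total $\ell$-derivative already vanishes after the Gaussian integration. Cancelling $D_j$ against a propagator is (2.6), because $D_je^{\sum z_iD_i}=\partial_{z_j}e^{\sum z_iD_i}$.

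Four standard rules reduce everything to regular sectors.

**(A)** If $G_S\ne0$, each $x_i-x_{S,i}$ equals $\partial_vF$ for some $v\in W_S$. Hence (2.7) lowers the degree in $x$ until only the $J_S^\kappa$ and subsectors remain.

**(B)** If $G_S\neq0$, apply (2.7) to the vector field $t^{-\kappa}(x-x_S)\cdot\partial$, and eliminate $F$ with (2.8). The result is

$$
(\gamma_S+\kappa)J_S^{\kappa+1}+r_SJ_S^\kappa=\frac12\sum_{j\in S}x_{S,j}J^\kappa_{S\setminus j}. \tag{2.9}
$$

For $r_S\neq0$ this moves $\kappa$ toward 0. For $r_S=0$ it removes the sector.

**(C)** If $r_S=\infty$, choose $v\in W_S^0$ with $\partial_vF=1$. Then $[S;f]=[S;t^{-1}\partial_vf]+\sum_j v_j[S\setminus j;f]$, and finitely many iterations remove the sector.

**(D)** If $G_S=0$ and $r_S$ is finite, choose $0\ne v\in W_S^0$ and $g$ with $\partial_vg=f$. Then $[S;f]=-\sum_j v_j[S\setminus j;tg]$.

In $\mathcal H$ we therefore have an expansion

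$$
I^{(m)}_{\mathbf a}=\sum_{S\ \text{regular}}C_S\,I_S . \tag{2.10}
$$

We now compute $C_S$ without running these rules.

### 2.2 The cuts

Let $G_T\ne0$ and $d_{T,j}\neq0$ for all $j\notin T$. Write $r_T(u)$, $c_T(u)$ and $d_{T,j}(u)$ for the same quantities at masses $M_i^2+u_i$. The first is quadratic in $u$ and the others are linear. Define the $D$-independent coefficients

$$
\alpha_{T,p}=m!\,\big[\tau^mu^{\mathbf a-\mathbf 1}w^p\big]\;
e^{\frac{r_T(u)-r_T}{w}+2\tau c_T(u)\cdot R}\;
e^{\,w\left(\tau R^\perp-\sum_{j\notin T}K_j^\perp\partial_{d_j}\right)^2}
\prod_{j\notin T}\frac1{d_j}\,\bigg|_{d_j=d_{T,j}(u)} . \tag{2.11}
$$

The bracket extracts a coefficient after the exponentials are expanded. Each factor $1/w$ comes with some $u_i$, $i\in T$. Hence $\alpha_{T,p}=0$ for $p<-\nu_T$, where $\nu_T=\sum_{i\in T}(a_i-1)$.

**Lemma 1.** *If also $r_T\neq0$, there is a $\mathbb C(D)$-linear map $U_T$ from $\mathcal H$ to formal Laurent series in $1/D$, which vanishes on sectors not containing $T$ and satisfies*

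$$
U_T\big[I^{(m)}_{\mathbf a}\big]=\sum_{p\ge-\nu_T}\alpha_{T,p}\,\frac{r_T^{\,p}}{(\gamma_T)_p}. \tag{2.12}
$$

*Proof.* In a sector $S'\supseteq T$, use (2.3) and expand the exponential of its last term. Replace the integral over the simplex by two rules:

- the integral over $\xi$ is the full Gaussian one, $t^{-(|T|-1)/2}$ times Wick contractions;
- for $j\in S'\setminus T$, $\int_0^\infty dx_j\,x_j^k\,e^{td_{T,j}x_j}=k!/(-td_{T,j})^{k+1}$.

Including the measure, the result is $t^{-\gamma_T}e^{-tr_T}$ times a Laurent series in $1/t$. Integrate it term by term with

$$
\int_0^\infty dt\;t^{-\gamma_T}\Big(-\frac1t\Big)^pe^{-tr_T}
=\Gamma(1-\gamma_T)\,r_T^{\gamma_T-1}\,\frac{r_T^p}{(\gamma_T)_p},
$$

and divide by $(-1)^{|T|}\Gamma(1-\gamma_T)r_T^{\gamma_T-1}$. The $p$-th term is $O(D^{-p})$, so this defines a formal series. On other sectors put $U_T=0$.

We check the relations. For $v\in W_T$, the first term of (2.7) is a Gaussian total derivative, and the boundary sectors do not contain $T$. For $v=e_j^\perp$, the second rule produces exactly the boundary term at $x_j=0$, and the other boundary sectors do not contain $T$. These vectors span $W_{S'}$, so (2.7) is respected. Both rules commute with $\partial_t$, and the $t$-integral annihilates total derivatives, so (2.8) is respected too.

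Now apply $U_T$ to (2.5). Order by order in $u$, the factor $e^{-tu\cdot x}$ shifts the masses in (2.3). The $\xi$-integral replaces $R^2$ by $(R^\perp)^2$. With $y_j=tx_j$, the remaining exponent is

$$
-t\,r_T(u)+2\tau c_T(u)\cdot R+\sum_j d_{T,j}(u)\,y_j-\frac1t\Big(\tau R^\perp-\sum_j y_jK_j^\perp\Big)^2 .
$$

The $y$-integrals replace $y_j$ by $\partial_{d_j}$ acting on $\prod_j(-1/d_j)$. Setting $w=-1/t$ gives (2.11) and (2.12). ∎

The same computation for a scalar integral with $S'\supseteq T$ gives the matrix of cuts,

$$
\mathsf U_{S',T}=U_T[I_{S'}]=\sum_{k\ge0}\frac{r_T^k}{k!\,(\gamma_T)_k}\Big(\sum_{j\in S'\setminus T}K_j^\perp\partial_{d_j}\Big)^{2k}\prod_{j\in S'\setminus T}\frac1{d_j}\,\bigg|_{d_j=d_{T,j}} . \tag{2.13}
$$

We put $\mathsf U_{S',T}=0$ for $S'\not\supseteq T$. The series in (2.13) also defines $\mathsf U_{S',T}$ when $r_T=0$.

### 2.3 The inverse matrix

Let $G_T\neq0$, and let $\Box_T$ be the Laplacian on $E_T$ for the metric $K(v)^2$. In the coordinates $x_i$, $i\in T\setminus i_0$, its coefficients form the inverse Gram matrix. For $S\subseteq T$ define

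$$
\beta_{T,S,l}=\frac{G_S}{(-2)^{|T|-|S|}\,G_T}\;\frac1{l!}\Big(\frac{\Box_T}4\Big)^l\prod_{j\in T\setminus S}\frac1{x_j}\,\bigg|_{x=x_T}, \tag{2.14}
$$

$$
\mathsf V_{T,S}=(\gamma_S-1)\sum_{l\ge0}\beta_{T,S,l}\;r_T^{\,l}\,\frac{\Gamma(\gamma_T-1-l)}{\Gamma(\gamma_T)} . \tag{2.15}
$$

Both are zero for $S\not\subseteq T$.

**Lemma 2.** *Let $T'\subseteq T$ with $G_TG_{T'}\ne0$, and let $x_{T,j}\,d_{T',j}\ne0$ for $j\in T\setminus T'$. Then*

$$
\sum_{T'\subseteq S\subseteq T}\mathsf V_{T,S}\,\mathsf U_{S,T'}=\delta_{TT'} . \tag{2.16}
$$

*Proof.* For $T=T'$ both factors equal 1. For $T\neq T'$, first treat all masses and scalar products as independent variables.

*Step 1: a recursion for $\beta$.* Write $\langle g\rangle_l=\frac1{l!}(\Box_T/4)^lg\,|_{x_T}$, with $\langle g\rangle_{-1}=0$. Since $F=r_T+K(x-x_T)^2$ on $E_T$, any polynomial vector field $X$ on $E_T$ satisfies

$$
\langle\operatorname{div}(gX)\rangle_{l-1}=\langle g\,XF\rangle_l .
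$$

The choice $X=(x-x_T)\cdot\partial$ gives

$$2\langle(F-r_T)g\rangle_l=(|T|+2l-3)\langle g\rangle_{l-1}.$$

Next take $X=(x-x_S)\cdot\partial$ and $g=\phi_S=\prod_{j\in T\setminus S}x_j^{-1}$. Then $\operatorname{div}(\phi_SX)=(|S|-1)\phi_S$. Formula (2.3) for the sector $S$ gives $XF=2(F-r_S)+\sum_{j\in T\setminus S}d_{S,j}x_j$. Combining the two choices,

$$
(r_S-r_T)\langle\phi_S\rangle_l-\frac12\sum_{j\in T\setminus S}d_{S,j}\langle\phi_{S\cup j}\rangle_l
=\Big(l-1+\frac{|T|-|S|}2\Big)\langle\phi_S\rangle_{l-1}.
$$

By (2.4), this is

$$
(r_S-r_T)\beta_{T,S,l}+\frac12\sum_{j\in T\setminus S}x_{S\cup j,j}\,\beta_{T,S\cup j,l}
=\Big(l-1+\frac{|T|-|S|}2\Big)\beta_{T,S,l-1}. \tag{2.17}
$$

*Step 2: two difference equations.* Define a matrix by $\mathsf M_{S,S}=r_S$ and $\mathsf M_{S,S\setminus j}=x_{S,j}/2$, and let $\boldsymbol\gamma=\operatorname{diag}(\gamma_S)$. Equation (2.9) reads $\boldsymbol\gamma\,I(D+2)=-\mathsf M\,I(D)$ for the column of scalar integrals.

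Apply $U_{T'}$ to this equation. Its normalizing factor is multiplied by $-r_{T'}/\gamma_{T'}$ under $D\to D+2$. So the column $\mathsf u_S=\mathsf U_{S,T'}$ obeys

$$
\mathsf M\,\mathsf u(D)=\frac{r_{T'}}{\gamma_{T'}}\,\boldsymbol\gamma\,\mathsf u(D+2).
$$

Now multiply (2.17) by $r_T^l\,\Gamma(\gamma_T-l)/\Gamma(\gamma_T+1)$ and sum over $l$, using

$$\gamma_S-1=(\gamma_T-1-l)+l+\tfrac12(|T|-|S|).$$

For the row $\mathsf v_S=\mathsf V_{T,S}$ this gives

$$
\mathsf v(D+2)\,\boldsymbol\gamma^{-1}\mathsf M=\frac{r_T}{\gamma_T}\,\mathsf v(D).
$$

*Step 3: orthogonality.* The left side of (2.16) is $Y=\mathsf v\,\mathsf u$. Step 2 gives

$$
\frac{r_T}{\gamma_T}\,Y(D)=\frac{r_{T'}}{\gamma_{T'}}\,Y(D+2).
$$

If $Y\neq0$, its leading coefficient in $1/D$ forces $r_T=r_{T'}$. This is impossible, because for $j\in T\setminus T'$ we have $\partial r_T/\partial M_j^2=x_{T,j}\not\equiv0$, while $r_{T'}$ does not depend on $M_j^2$. Hence $Y=0$.

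Finally, each coefficient of $Y$ is a rational function whose denominator involves only the quantities assumed nonzero in the lemma. The identity therefore holds wherever they are nonzero. ∎

The factor $G_S$ in (2.14) is important. Sectors with vanishing Gram determinant drop out of (2.16), so no limit has to be taken.

### 2.4 The reduction coefficients

Fix a regular sector $S$ and assume

$$
d_{T,j}\ne0\ \ (j\notin T),\qquad x_{T,j}\ne0\ \ (j\in T\setminus S),\qquad\text{for all }T\supseteq S\text{ with }G_T\neq0 . \tag{2.18}
$$

For *any* external momenta, (2.18) and the conditions $r_T\ne0$ hold at generic masses. Indeed, $\partial d_{T,j}/\partial M_j^2=-1$, changing the masses moves $x_T$ over all of $E_T$, and a common shift of the squared masses shifts $r_T$.

To include special masses, let $\mathcal Z$ be the set of $Z\supseteq S$ with $G_Z\ne0$ and $r_Z=0$. Let $\mathsf b$ be the unit triangular matrix $(\beta_{Z,Z',0})_{Z,Z'\in\mathcal Z}$, and put

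$$
\tilde\beta_{T,S,l}=\beta_{T,S,l}-\sum_{Z,Z'\in\mathcal Z}\beta_{T,Z,l}\,(\mathsf b^{-1})_{Z,Z'}\,\beta_{Z',S,0}. \tag{2.19}
$$

At generic masses $\mathcal Z$ is empty and $\tilde\beta=\beta$. If no member of $\mathcal Z$ contains another, then $\mathsf b=1$.

**Theorem 1.** *Under (2.18), the coefficient $C_S$ in (2.10) is unique. Let $\Pi(D)\neq0$ be a polynomial such that $\Pi\,C_S/(\gamma_S-1)$ is a polynomial in $D$. Then*

$$
\boxed{\;C_S=\frac{\gamma_S-1}{\Pi(D)}\sum_{\substack{T\supseteq S\\ T\ \mathrm{regular}}}\ \sum_{\substack{p\ge-\nu_T,\ l\ge0\\ p+l<\deg\Pi}}
\alpha_{T,p}\,\tilde\beta_{T,S,l}\;r_T^{\,p+l}\left[\Pi(D)\,\frac{\Gamma(\gamma_T-1-l)}{\Gamma(\gamma_T+p)}\right]_+\;} \tag{2.20}
$$

*where $[\,\cdot\,]_+$ is the polynomial part of a rational function of $D$.*

Explicit choices of $\Pi$ are given in section 2.5.

*Proof.* Restrict $\mathsf U$ and $\mathsf V$ to the sectors that contain $S$ and have nonzero Gram determinant. They are square matrices, and $\mathsf V=\mathsf U^{-1}$ by Lemma 2.

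Apply $U_T$ to (2.10) for each regular $T\supseteq S$:

$$
U_T\big[I^{(m)}_{\mathbf a}\big]=\sum_{S'\supseteq T,\ S'\text{ regular}}C_{S'}\,\mathsf U_{S',T}.
$$

The regular block of $\mathsf U$ is unit triangular, so $C_S$ is unique. The inverse of that block is the Schur complement

$$
\tilde{\mathsf V}=\mathsf V_{\rm reg,reg}-\mathsf V_{{\rm reg},\mathcal Z}\,(\mathsf V_{\mathcal Z,\mathcal Z})^{-1}\,\mathsf V_{\mathcal Z,\rm reg}.
$$

For $r_Z=0$, equation (2.15) reduces to $\mathsf V_{Z,S'}=\beta_{Z,S',0}(\gamma_{S'}-1)/(\gamma_Z-1)$. The factors $\gamma_Z-1$ cancel in the Schur complement, so $\tilde{\mathsf V}_{T,S}$ is (2.15) with $\tilde\beta$ in place of $\beta$. Hence, as formal series in $1/D$,

$$
C_S=\sum_TU_T\big[I^{(m)}_{\mathbf a}\big]\,\tilde{\mathsf V}_{T,S}
=(\gamma_S-1)\sum_{T,p,l}\alpha_{T,p}\,\tilde\beta_{T,S,l}\,r_T^{\,p+l}\,\frac{\Gamma(\gamma_T-1-l)}{\Gamma(\gamma_T+p)} . \tag{2.21}
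$$

Multiply by $\Pi/(\gamma_S-1)$. The left side becomes a polynomial, so we may take polynomial parts term by term. The ratio of Gamma functions is rational in $D$, of degree $-(p+l+1)$. Only terms with $p+l<\deg\Pi$ survive. ∎

### 2.5 Choice of $\Pi$

**Lemma 3.** *Under (2.18) one can always take*

$$
\Pi=\prod_{k=|S|}^{|N|}\ \prod_{i=-\nu-|N|}^{m-1}(D+2i+1-k). \tag{2.22}
$$

*If all sectors containing $S$ are regular, one can take*

$$
\Pi=\prod_{j=0}^{2h}(D-|S|-1+j),\qquad h=\Big\lfloor\frac{m-\nu}2\Big\rfloor , \tag{2.23}
$$

*with $\Pi=1$ for $h<0$.*

*Proof.* Since $C_S$ is unique, we can read its denominators from the rules of section 2.1. Only sectors containing $S$ matter.

Rule (D) is not needed in these sectors. To see this, suppose $T\supseteq S$ has $G_T=0$ and finite $r_T$. Choose $S\subseteq T'\subset T$ such that $W_{T'}$ is complementary to $W_T^0$. Then $G_{T'}\ne0$. Since $F$ is constant along $W_T^0$, the point $x_{T'}$ is critical on $E_T$. Thus $d_{T',j}=0$ for $j\in T\setminus T'$, contrary to (2.18).

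By (2.5), we start from terms $P(x)t^{-\kappa}$ with

$$\kappa\ge-\nu,\qquad \kappa+\deg P\le m,\qquad 2\kappa+\deg P\le m-\nu .$$

Rule (A) preserves all three bounds, and rule (C) preserves the first two. Neither involves $D$. We thus reach integrals $J_T^\kappa$ with $-\nu\le\kappa\le m$. If all sectors are regular, then $\kappa\le h$.

Denominators in $D$ now arise only when (2.9) lowers $\kappa$ from $i+1$ to $i$ in a sector of size $k$. This divides by $D+2i+1-k$. Along any sequence of steps, each pair $(i,k)$ occurs at most once. A step with $i<0$ occurs only in a sector with $r=0$, and it removes a propagator. So $i\geq-\nu-|N|$, and the pair $(-1,|S|)$ is never used. That pair supplies the factor $\gamma_S-1$, which proves (2.22).

Now let all sectors be regular. Each lowering step removes at most one propagator, so $2i+1-k$ decreases by 1 or 2 at each step. For a sequence ending at $J_S^0$, these distinct integers lie between $-|S|$ and $2h-1-|S|$. This proves (2.23) for $h\ge0$.

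If $h<0$, we only raise $\kappa$, which creates no denominator in $D$. The last step goes from $J_S^{-1}$ to $J_S^0$ and supplies the factor $\gamma_S-1$. ∎

When all sectors containing $S$ are regular, three consequences follow.

**Poles in $D$.** They are simple and lie among $D=|S|,|S|-1,\dots,|S|+1-2h$, whatever the number of propagators. For $m\le\nu+1$, the coefficient is a polynomial in $D$.

**The case $m<\nu$.** This includes every scalar integral with a raised propagator. Here $\Pi=1$, and

$$
C_S=(\gamma_S-1)\sum_{T\supseteq S}\ \sum_{q=1}^{\nu_T}\frac1{r_T^{\,q}}\sum_{l=0}^{\nu_T-q}(\gamma_T-q-l)_{q-1}\;\alpha_{T,-q-l}\;\beta_{T,S,l}. \tag{2.24}
$$

**Poles in the Cayley determinants.** The shift $M_i^2\to M_i^2+\eta$ leaves $\alpha$ and $\beta$ fixed and sends $r_T\to r_T+\eta$. So (2.24) is the partial-fraction decomposition of $C_S$ in $\eta$. For $m\geq\nu$, the right side of (2.24) still gives all polar terms, and the rest of (2.20) is polynomial in $\eta$. The leading pole at $r_T=0$ contains

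$$
\alpha_{T,-\nu_T}=(2c_T\cdot R)^m\prod_{i\in T}\frac{x_{T,i}^{a_i-1}}{(a_i-1)!}\prod_{j\notin T}d_{T,j}^{-a_j}.
$$

For generic masses and generic $K_0,\dots,K_n$, its order is therefore exactly $\nu_T$.

The central computation of [3] is the scalar integral with one squared propagator, $a_i=2$. For any $n$ and $S$, equation (2.24) gives

$$
C_S=\frac{D-1-|S|}2\sum_{T\supseteq S\cup\{i\}}\frac{G_S}{(-2)^{|T|-|S|}G_T}\;
\frac{x_{T,i}}{r_T\prod_{j\in T\setminus S}x_{T,j}\,\prod_{j\notin T}d_{T,j}} . \tag{2.25}
$$

### 2.6 Arbitrary kinematics

We now drop all assumptions on masses and momenta. Let $S$ be magic and let $v$ span $W_S^0$. Then $\partial_vF=0$, and (2.7) with $f=1$ gives

$$
\sum_{j\in S}v_j\,I_{S\setminus j}=0 . \tag{2.26}
$$

If $v_j\neq0$, then $E_{S\setminus j}$ is transverse to $v$. Hence $S\setminus j$ is regular, with $r_{S\setminus j}=r_S$. Such relations are known [10, 13, 14]. We show that there are no others.

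**Theorem 2.** *For arbitrary masses and momenta, the $I_S$ with $S$ regular span $\mathcal H$. Every linear relation among them in $\mathcal H$ is a combination of the relations (2.26). In particular,*

$$
\dim\mathcal H=\#\{\text{regular sectors}\}-\operatorname{rank}\{\text{relations (2.26)}\}. \tag{2.27}
$$

*Proof.* Spanning is (2.10). For the relations, let $\mathcal K_p=\bigoplus_S\mathcal P_S\otimes\Lambda^p\mathbb C^S$, and let $\iota_j$ be contraction with the $j$-th coordinate. Define $\partial=\nabla+\delta$ by

$$
\nabla(f\otimes\omega)=\sum_{j\in S}\nabla_jf\otimes\iota_j\omega,\qquad
\delta(f\otimes\omega)=\sum_{j\in S}f|_{z_j=0}\otimes\iota_j\omega .
$$

The $j$-th term of $\delta$ lies in the sector $S\setminus j$. The $\iota_j$ anticommute. The $\nabla_j$ commute with one another and with restriction to $z_i=0$ for $i\ne j$. So $\partial^2=0$, and $\mathcal H=\mathcal K_0/\partial\mathcal K_1$.

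*Step 1: one sector.* The complex $(\mathcal P_S\otimes\Lambda^\bullet\mathbb C^S,\nabla)$ is the twisted de Rham complex of $\{t\neq0\}$, with the degrees reversed. We may therefore compute its homology in the coordinates $t$ and $y$, where $y$ are affine coordinates on $E_S$ such that

$$
F=r_S+y_1^2+\dots+y_\rho^2\quad(r_S\text{ finite}),\qquad F=y_1^2+\dots+y_\rho^2+y_{\rho+1}\quad(r_S=\infty).
$$

Over $\mathbb C(D)[t,1/t]$, the complex in $y$ is a tensor product of one-variable complexes of three types:

- $\partial_y-2ty$ is injective, with cokernel freely generated by 1;
- $\partial_y$ is surjective, with kernel freely generated by 1;
- $\partial_y-t$ is bijective.

Its homology thus vanishes for $r_S=\infty$. Otherwise it is free of rank one and lies in degree $\dim W_S^0$.

The remaining operator, in $t$, acts on this homology by $t^q\mapsto(q+c-D/2)t^q-r_St^{q+1}$, with $c$ a constant. This map is injective. Its cokernel is zero if $r_S=0$, and otherwise is one-dimensional and spanned by any $t^q$.

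Consequently, the homology in degree 0 is nonzero only for regular $S$, where it is spanned by $1$. In degree 1 it is nonzero only for magic $S$, where it is spanned by $1\otimes v$.

*Step 2: all sectors.* Suppose $Y=\sum_{S\text{ regular}}b_S[S;1]$ equals $\partial\omega$ with $\omega\in\mathcal K_1$. Take a largest sector $S$ with $\omega_S\neq0$. The $S$-component of the equation is $\nabla\omega_S=b_S$, where $b_S=0$ if $S$ is not regular.

By Step 1, $b_S=0$ in the regular case too. So $\omega_S$ is a cycle, and Step 1 gives $\omega_S=\nabla\chi+b\otimes v$, with the last term present only for magic $S$.

Replace $\omega$ by $\omega-\partial\chi-b\otimes v$. This removes $\omega_S$ and otherwise changes only proper subsectors of $S$. It changes $Y$ by a multiple of (2.26), so $Y$ is still a combination of regular scalar integrals. After finitely many such steps $\omega=0$. The original $Y$ is therefore a combination of the relations (2.26). ∎

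A minimal basis is obtained by row-reducing the $D$-independent relations (2.26) and deleting their pivots. No momentum-space IBP identity can shorten it. Sectors with $\dim W_S^0\ge2$, or with $r_S=0$ or $\infty$, give no further relation. Symmetries that relabel the propagators are not included in $\mathcal H$ and may identify some basis elements.

## 3 Examples

We take $K_0=0$ and write $s_{ij}=K_i\cdot K_j$ and $f_i=s_{ii}+M_0^2-M_i^2$.

### 3.1 The bubble

With $s=s_{11}$ and $\Lambda=f_1^2-4sM_0^2$, the data are

$$
G_N=s,\qquad x_{N,1}=\frac{f_1}{2s}=1-x_{N,0},\qquad r_N=-\frac\Lambda{4s},\qquad d_{\{0\},1}=f_1 .
$$

For $I_{2,1}$, equation (2.25) gives

$$
C_N=\frac{D-3}2\,\frac{x_{N,0}}{r_N}=\frac{(D-3)(M_0^2-M_1^2-s)}\Lambda,\qquad
C_{\{1\}}=-\frac{D-2}{4s\,r_N}=\frac{D-2}\Lambda,
$$

$$
C_{\{0\}}=\frac{D-2}{2f_1}\Big(\frac1{M_0^2}-\frac{x_{N,0}}{r_N}\Big)=-\frac{(D-2)(M_0^2+M_1^2-s)}{2M_0^2\Lambda}.
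$$

These are the three coefficients found in [3].

To see the polynomial part at work, take $I^{(2)}_{1,1}$ with $R\cdot K_1=0$ and $S=\{0\}$. Then $\Pi=(D-2)(D-1)D$, and four terms contribute:

| $T$ | $(p,l)$ | $\alpha_{T,p}$ | $\beta_{T,S,l}$ | $[\,\cdots]_+$ |
|---|---|---|---|---|
| $\{0\}$ | $(1,0)$ | $2R^2/f_1$ | $1$ | $4(D-1)$ |
| $\{0\}$ | $(2,0)$ | $4sR^2/f_1^3$ | $1$ | $8$ |
| $N$ | $(1,0)$ | $2R^2$ | $-1/f_1$ | $4(D+1)$ |
| $N$ | $(1,1)$ | $2R^2$ | $-2s/f_1^3$ | $8$ |

Using $M_0^2-r_N=f_1^2/4s$, the double sum in (2.20) equals $2DR^2f_1/s$. Hence

$$C_{\{0\}}=\frac{R^2f_1}{(D-1)s},$$

again in agreement with [3].

### 3.2 The triangle

Put $\Lambda_{012}=-4G_Nr_N$, which is the polynomial called $\alpha_{2,1,1}$ in [3], and $\Lambda_{02}=-4s_{22}r_{\{0,2\}}$. For $I_{2,1,1}$ and $S=\{1,2\}$, the sum (2.25) has one term:

$$
C_{\{1,2\}}=\frac{(D-3)(s_{11}-2s_{12}+s_{22})}{\Lambda_{012}} .
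$$

For $S=\{2\}$ it has two, which combine by (2.4):

$$
C_{\{2\}}=\frac{D-2}2\left(\frac1{4G_Nr_Nx_{N,1}}-\frac1{2s_{22}\,r_{\{0,2\}}\,d_{\{0,2\},1}}\right)
=\frac{(D-2)(s_{22}f_1-s_{12}f_2)}{\Lambda_{012}\Lambda_{02}} .
$$

Both agree with [3].

Now let all masses vanish, with $K_1^2=K_2^2=0$ and $(K_1-K_2)^2=s$. Then $r_N=0$, and the only regular sector is $S=\{1,2\}$. It has $r_S=(K_0^\perp)^2=-s/4$ and $d_{S,0}=-s/2$. For $I_{1,1,1}$, the series (2.21) is (2.13), which Gauss's theorem sums:

$$
C_S=-\frac2s\;{}_2F_1\Big(\frac12,1;\frac{D-1}2;1\Big)=-\frac{2(D-3)}{(D-4)\,s}.
$$

This is the familiar reduction of the one-mass triangle.

## 4 Conclusion

Formula (2.20) solves the recursion of [3] for every rank, every set of powers and every master integral. It involves at most $2^{|N|-|S|}$ sectors. At generic masses it contains no sum over chains of sectors, and it remains valid when Gram determinants vanish. Theorem 2 identifies the master integrals at all kinematics and proves their independence under IBP.

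Individual terms of (2.20) have spurious poles at $x_{T,j}=0$ and $d_{T,j}=0$. If all sectors containing $S$ are regular, rules (A) and (B) show that these poles cancel, and $C_S$ is the limit of (2.20). In the other cases where (2.18) fails, we have a minimal basis and the terminating rules (A)–(D), but no closed formula. We also make no claim that the formula is numerically faster than a recursion.

Our inverse matrix relies on $F$ being quadratic. Finding its analogue at higher loops is an open problem.

## A The box

Let adjacent $K_i$ be light-like separated, with $(K_0-K_2)^2=s$ and $(K_1-K_3)^2=s'$ generic.

**Massless propagators.** Here

$$
x_{N,0}=x_{N,2}=\frac{s'}{2(s+s')},\qquad r_N=-\frac{ss'}{4(s+s')},\qquad G_N=-\frac{ss'(s+s')}4 .
$$

For $I_{2,1,1,1}$, equation (2.25) gives $C_N=-(D-5)/s$.

For $S=\{1,3\}$, condition (2.18) holds. The set $\mathcal Z$ consists of the two triangles containing $S$, each with $G_Z=-s'^2/4$ and with $x_{Z,j}=1$ for $j\in Z\setminus S$. Equation (2.19) gives

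$$
\tilde\beta_{N,S,0}=\frac{s'}{4G_N}\Big(\frac1{x_{N,0}^2}-\frac2{x_{N,0}}\Big)=-\frac4{s'^2}.
$$

So (2.21) begins with $C_S=4D/(ss'^2)+O(1)$. This matches the known coefficient $4(D-3)(D-5)/[(D-6)ss'^2]$.

**Equal nonzero masses.** There are eleven regular sectors: four tadpoles, two bubbles, four triangles and the box. The four light-like bubbles are magic and give $I_{\{i\}}=I_{\{i+1\}}$, with indices taken modulo 4. These relations have rank three, so $\dim\mathcal H=8$. Subtracting one master integral for each magic sector would wrongly give seven.

## B The pentagon and beyond

For the generic pentagon with one squared propagator, every coefficient is given by (2.25). The longest sum, for the tadpole of the squared propagator, has sixteen terms.

Now take any number of propagators, with generic four-dimensional momenta and generic masses. Sectors with at most five propagators are regular, and larger sectors have $r_T=\infty$. There are no magic sectors, so

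$$\dim\mathcal H=\sum_{k=1}^5\binom{n+1}k .$$

Formula (2.20), with $\Pi$ from (2.22) and the sum restricted to $|T|\le5$, reduces any such integral directly to this basis.
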